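\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\ind}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Hardy's operator minus identity and Minkowski's inequality]{Hardy's operator minus identity\\ and Minkowski's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be the Hardy operator on the half-line. Strzelecki determined the norm of $H-I$ in $L^p$ with a power weight on three classes of functions: general, positive, and positive decreasing. We give a short, self-contained proof of these results for all admissible exponents and weights. The main step is an application of Minkowski's inequality in $L^{p-1}$ to the quotient $f/Hf$.
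\end{abstract}


\maketitle

\section{Introduction}

The Hardy operator replaces a function $f\colon(0,\infty)\to\RR$ by its running mean
\[
 Hf(t)\coloneqq\frac1t\int_0^t f(s)\,ds,\quad t>0.
\]
Throughout, $1\le p<\infty$ and $a<p-1$ are fixed, and we write
\[
 \|f\|\coloneqq\Bigl(\int_0^\infty|f(t)|^pt^a\,dt\Bigr)^{1/p},\qquad c\coloneqq\frac{p-1-a}{p}>0.
\]
In this notation Hardy's inequality \cite[Chapter 9]{HLP} reads
\begin{equation}\label{eq:Hardy}
 \|Hf\|\le c^{-1}\|f\|.
\end{equation}

Our subject is the best constant $K$ in the estimate
\begin{equation}\label{eq:main}
 \|Hf-f\|\le K\|f\|.
\end{equation}
On decreasing functions $H-I$ gives the oscillation $f^{**}-f^*$ used in the theory of rearrangement invariant spaces. On the whole of $L^p$ it describes the Beurling--Ahlfors transform of radial functions. We first recall what is known.

For positive decreasing $f$ and $a=0$, Kruglyak and Setterqvist \cite{KrSe} obtained $K=(p-1)^{-1/p}$ for integer $p\ge2$. Boza and Soria \cite{BS11} treated all real $p\geq2$ and a class of weights which contains $t^a$ for $-1<a\le0$. Kolyada \cite{Ko} found $K=1/(p-1)$ for $1<p\le2$ and $a=0$.

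For general $f$ and $a=0$, the constant is due to Ba\~nuelos and Janakiraman \cite{BJ} if $1<p\le 2$ (see also \cite{BO}) and to Strzelecki \cite{S17} if $p>2$. Sinnamon \cite{Si} later gave quick proofs of these two unweighted results. For positive $f$, $a=0$, and $p\ge2$, Boza and Soria \cite{BS19} showed that $K=1$.

The answer for all three classes and all $p$ and $a$ was given by Strzelecki \cite{S20}, and we know of no other proof covering this range. In that paper the parameters are divided into regions, and in each region a candidate for $K$ and an affine majorant are produced and verified. Decreasing functions take eight cases. Positive functions require in addition a study of inflection points, the location of a threshold value of $a$, and a compactness argument. For general functions and $p>1$ the result is taken from \cite{S17}.

The purpose of this note is to give a simpler proof of the complete result. With respect to the probability measure proportional to $|Hf(t)|^pt^a\,dt$, the quotient $X=f/Hf$ has mean $c$, and \eqref{eq:main} becomes $\EE|1-X|^p\le K^p\,\EE|X|^p$. We then use three observations.
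\begin{enumerate}[a)]
 \item An optimal majorant exists because a real number can be placed between two ordered sets of slopes. This settles the case of general functions.
 \item If $f$ is positive and decreasing, then $0\le X\le1$. Minkowski's inequality in $L^{p-1}(X\,d\PP)$ now bounds $\EE(1-X)^p$ sharply, and no majorant is needed. All the formulas for this class come from the derivative of one function.
 \item When the constant for positive functions is tied to that of another class, the majorant from a) extends to the larger interval. Only its value at one endpoint matters.
\end{enumerate}

The test functions, the passage from an affine majorant to \eqref{eq:main}, the derivative in Lemma~\ref{lem:kappa}, and the last case in Section~\ref{sec:B} are taken from \cite{S17,S20}; all of them are proved below. Observation a) is a form of the classical reduction of moment problems to two-point distributions \cite{Ho}, used for centered moments e.g.\ in \cite{Pi}. A version of it which requires a maximizer appears in \cite[Section 6]{S20}. The normalization leading to $X$ resembles the one in \cite{CFIL}. The inequality behind b) can also be viewed as an instance of the Markov--Krein theorem \cite{KaSt}, and related bounds for $\|f+g\|_p$ in terms of $\|fg^{p-1}\|_1$ are given in \cite{AK}. None of these results is used here. Besides basic real analysis, we need only Hardy's and Minkowski's inequalities.

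\section{Results}

Let $C_{p,a}$, $B_{p,a}$, and $A_{p,a}$ be the best constants in \eqref{eq:main} for general, positive, and positive decreasing functions with $\|f\|<\infty$, respectively. The words `positive' and `decreasing' are meant in the weak sense. The constant $A_{p,a}$ is considered only for $a>-1$, that is, for $c<1$. All three constants are finite by \eqref{eq:Hardy}, and $A_{p,a}\le B_{p,a}\le C_{p,a}$.

For $\alpha\le c\le\beta$ with $\alpha<\beta$ put
\[
 k_{p,a}(\alpha,\beta)\coloneqq\frac{(\beta-c)|1-\alpha|^p+(c-\alpha)|1-\beta|^p}{(\beta-c)|\alpha|^p+(c-\alpha)|\beta|^p},
\]
and for $p>1$ put $\rho\coloneqq p^{(p-2)/(p-1)}$. The following three statements are Theorems 2.1--2.3 of \cite{S20}.

\begin{theorem}\label{thm:C}
If $1\le p<\infty$ and $a<p-1$, then
\[
 C_{p,a}^p=\sup\{k_{p,a}(\alpha,\beta):\ \alpha<c<\beta\}.
\]
\end{theorem}

\begin{theorem}\label{thm:A}
If $1\le p<\infty$ and $-1<a<p-1$, then
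\[
A_{p,a}^p=
\begin{cases}
 \frac{1+a}{-a} & \text{if } p=1,\\
 \bigl(\frac{1+a}{p-1-a}\bigr)^p & \text{if } 1<p\le2,\quad a\ge p-1-\rho,\\
 k_{p,a}(\alpha_0,1) & \text{if } 1<p\le2,\quad p-2<a<p-1-\rho,\\
 \frac{1+a}{p-1-a} & \text{if } 1<p\le2,\quad a\le p-2,\\
 \bigl(\frac{1+a}{p-1-a}\bigr)^p & \text{if } p>2,\quad a\ge\rho-1,\\
 k_{p,a}(0,\beta_0) & \text{if } p>2,\quad 0<a<\rho-1,\\
 \frac{1+a}{p-1-a} & \text{if } p>2,\quad a\le0.
\end{cases}
\]
In the third and the sixth line, $\alpha_0$ and $\beta_0$ are the only numbers satisfying
\begin{align}
 (1+a)(1-\alpha_0^{p-1})&=(p-1)(1-\alpha_0), & 0&<\alpha_0<c,\label{eq:alpha0}\\
 (p-1-a)\bigl(1-(1-\beta_0)^{p-1}\bigr)&=(p-1)\beta_0, & c&<\beta_0<1.\label{eq:beta0}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:B}
If $1\le p<\infty$ and $a<p-1$, then
\[
B_{p,a}^p=
\begin{cases}
 \frac{1-a}{-a} & \text{if } p=1,\\
 C_{p,a}^p & \text{if } 1<p<2,\quad a>p-2,\\
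 k_{p,a}(0,\beta_1) & \text{if } 1<p<2,\quad a\le p-2,\\
 \max\{A_{p,a}^p\ind{\{a>-1\}},1\} & \text{if } p\ge2.
\end{cases}
\]
In the third line, $\beta_1$ is the only number satisfying
\begin{equation}\label{eq:beta1}
 (p-1-a)\bigl(1+(\beta_1-1)^{p-1}\bigr)=(p-1)\beta_1,\qquad \beta_1>1.
\end{equation}
\end{theorem}

\begin{remark}
We have corrected two misprints in the statement of Theorem~\ref{thm:B} in the arXiv version of \cite{S20}. There the exponent of $A_{p,a}$ is missing, and the term $(\beta_1-1)^{p-1}$ in \eqref{eq:beta1} has the opposite sign. The form given above is the one obtained in the proof in \cite{S20}. The sign matters: for $p=3/2$ and $a=-1/2$ the printed equation has the root $4-2\sqrt2$, at which $k_{p,a}(0,\cdot)<1$, whereas $B_{p,a}\ge1$.
\end{remark}

Section~\ref{sec:prelim} contains the passage to random variables and two calculus lemmas. Theorems~\ref{thm:C}, \ref{thm:A}, and~\ref{thm:B} are then proved in Sections~\ref{sec:C}, \ref{sec:A}, and~\ref{sec:B}.

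\section{Preliminaries}\label{sec:prelim}

\subsection{The quotient \texorpdfstring{$f/Hf$}{f/Hf}}

The first lemma restates the integration by parts from the classical proof of Hardy's inequality.

\begin{lemma}\label{lem:X}
Let $0<\|f\|<\infty$. Equip $(0,\infty)$ with the probability measure
\[
 d\PP\coloneqq\|Hf\|^{-p}\,|Hf(t)|^pt^a\,dt,
\]
and put $X\coloneqq f/Hf$ (with $X\coloneqq0$ where $Hf=0$). Then $\EE|X|^p<\infty$ and
\[
 \EE X=c,\qquad \frac{\|Hf-f\|^p}{\|f\|^p}=\frac{\EE|1-X|^p}{\EE|X|^p}.
\]
If $f$ is positive, then $X\ge0$. If it is positive and decreasing, then $0\le X\le1$.
\end{lemma}

\begin{proof}
By \eqref{eq:Hardy} applied to $|f|$, the primitive $F(t)=tHf(t)$ is well defined and $\|Hf\|<\infty$. We have $F'=f$ a.e., and $F'$ vanishes at every non-isolated zero of $F$ at which it exists. Hence $f=X\cdot Hf$ a.e. It follows that $\|Hf\|>0$ and
\[
 \|f\|^p=\|Hf\|^p\,\EE|X|^p,\qquad \|Hf-f\|^p=\|Hf\|^p\,\EE|1-X|^p.
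\]

The function $G(t)=|F(t)|^pt^{-pc}$ is locally absolutely continuous on $(0,\infty)$, with
\[
 G(t)/t=|Hf(t)|^pt^a,\qquad G'(t)=p\,(X(t)-c)\,|Hf(t)|^pt^a\quad\text{a.e.}
\]
Since $\EE|X|<\infty$, the derivative $G'$ is integrable, so $G$ has limits at $0$ and at $\infty$. Both limits are zero, because $G(t)/t$ is integrable. Thus $\int_0^\infty G'=0$, which says that $\EE X=c$.

Finally, $Hf\ge0$ for positive $f$, and $Hf\ge f$ for decreasing $f$.
\end{proof}

\subsection{Test functions and lower bounds}

For $\alpha<c<\beta$ consider, as in \cite{S17,S20},
\[
 f_{\alpha,\beta}(t)\coloneqq\beta t^{\beta-1}\ind{(0,1)}(t)+\alpha t^{\alpha-1}\ind{[1,\infty)}(t).
\]
Then $0<\|f_{\alpha,\beta}\|<\infty$, and the corresponding quotient $X$ equals $\beta$ on $(0,1)$ and $\alpha$ on $[1,\infty)$. As $\EE X=c$, the probabilities of $\alpha$ and $\beta$ are proportional to $\beta-c$ and $c-\alpha$. Therefore
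\begin{equation}\label{eq:test}
 \|Hf_{\alpha,\beta}-f_{\alpha,\beta}\|^p=k_{p,a}(\alpha,\beta)\,\|f_{\alpha,\beta}\|^p.
\end{equation}
The function $f_{\alpha,\beta}$ is positive if $\alpha\ge0$, and it is also decreasing if in addition $\beta\le1$.

\subsection{Auxiliary lemmas}

For $m,x>0$ define
\[
 \kappa_m(x)\coloneqq\frac{x-m+m|1-x|^p}{mx^p}.
\]
This function describes $k_{p,a}$ along two edges of its domain:
\begin{equation}\label{eq:edges}
 k_{p,a}(0,\beta)=\kappa_c(\beta),\qquad k_{p,a}(\alpha,1)=\frac1{\kappa_{1-c}(1-\alpha)}
\end{equation}
for $\beta\ge c$ and for $0\le\alpha\le c<1$, respectively. If $m<1$, then $\kappa_m>0$ on $[m,1]$ and
\begin{equation}\label{eq:ends}
 \kappa_m(m)=\Bigl(\frac{1-m}{m}\Bigr)^p,\qquad \kappa_m(1)=\frac{1-m}{m}.
\end{equation}

\begin{lemma}\label{lem:kappa}
Let $p>1$ and $m>0$. The derivative $\kappa_m'(x)$ has the sign of
\[
 h_m(x)\coloneqq pm\bigl(1-|1-x|^{p-1}\sgn(1-x)\bigr)-(p-1)x.
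\]
On $(0,1]$ the ratio $h_m(x)/x$ is strictly increasing if $p<2$, constant if $p=2$, and strictly decreasing if $p>2$. For $m<1$, the number $h_m(m)$ has the sign of $\rho-p(1-m)$.
\end{lemma}

\begin{proof}
Differentiation gives $\kappa_m'(x)=h_m(x)/(mx^{p+1})$. We have $h_m(0)=0$, and on $[0,1]$ the function $h_m$ is strictly convex, linear, or strictly concave according as $p<2$, $p=2$, or $p>2$. Lastly, $h_m(m)=m\bigl(1-p(1-m)^{p-1}\bigr)$.
\end{proof}

For $\lambda\ge0$ we write
\[
 v_\lambda(x)\coloneqq|1-x|^p-\lambda|x|^p,\quad x\in\RR.
\]

\begin{lemma}\label{lem:elem}
If $p\ge2$, then $v_1(x)\le p-1-px$ for $x\ge0$. If $1<p\le2$, then $v_1(x)\le1-px$ for $x\le0$.
\end{lemma}

\begin{proof}
For $p\ge2$ the function $s\mapsto s^{p-1}$ is superadditive on $[0,\infty)$. Hence $v_1'\ge-p$ on $[0,1]$ and $v_1'\le-p$ on $[1,\infty)$, so $v_1(x)+px\le v_1(1)+p=p-1$ for $x\geq0$. For $p\le2$ it is subadditive. Hence $v_1'\ge-p$ on $(-\infty,0]$, so $v_1(x)+px\le v_1(0)=1$ there.
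\end{proof}

\section{Bounds for \texorpdfstring{$H-I$}{H-I} on general functions}\label{sec:C}

Theorem~\ref{thm:C} is the equivalence of (i) and (ii) below for $J=\RR$.

\begin{proposition}\label{prop:equiv}
Let $(J,K)$ be one of the pairs $(\RR,C_{p,a})$, $([0,\infty),B_{p,a})$, or, if $a>-1$, $([0,1],A_{p,a})$. For $\lambda\ge0$ the following conditions are equivalent.
\begin{enumerate}[\upshape(i)]
 \item $K^p\le\lambda$.
 \item $k_{p,a}(\alpha,\beta)\le\lambda$ for all $\alpha,\beta\in J$ with $\alpha<c<\beta$.
 \item There is $D\in\RR$ such that $v_\lambda(x)\le D(c-x)$ for all $x\in J$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:test}, (i) implies (ii). The inequality in (ii) can be rewritten as
\[
 \frac{v_\lambda(\alpha)}{c-\alpha}\le\frac{v_\lambda(\beta)}{c-\beta}.
\]
As $c$ is an interior point of $J$, the supremum $D$ of the left-hand side over $\alpha$ is a real number, and it does not exceed the right-hand side for any $\beta$. This gives (iii) for $x\ne c$, and by continuity for $x=c$. Finally, (iii) and Lemma~\ref{lem:X} yield $\EE v_\lambda(X)\le D(c-\EE X)=0$ for every nonzero $f$ in the relevant class, which is (i).
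\end{proof}

\section{Bounds for \texorpdfstring{$H-I$}{H-I} on decreasing functions}\label{sec:A}

Recall Minkowski's inequality \cite[Section 6.13]{HLP}: for nonnegative functions $U$, $V$ on a measure space, $\|U+V\|_q\le\|U\|_q+\|V\|_q$ if $q\ge1$, and the reverse inequality holds if $0<q\le1$. We use it with $q=p-1$, which accounts for the change of behavior at $p=2$.

\begin{lemma}\label{lem:Mink}
Let $p>1$ and let $Y$ be a random variable with values in $[0,1]$ and mean $m\in(0,1)$. Define $\beta$ by $\EE Y^p=m\beta^{p-1}$. Then $\beta\in[m,1]$, and for $p\ge2$,
\[
 \EE(1-Y)^p\le\kappa_m(\beta)\,\EE Y^p.
\]
For $p\le2$ the reverse inequality holds.
\end{lemma}

\begin{proof}
Since $m^p\le\EE Y^p\le m$, we have $\beta\in[m,1]$. Let
\[
 N(U)\coloneqq\bigl(m^{-1}\,\EE[YU^{p-1}]\bigr)^{1/(p-1)}
\]
be the $L^{p-1}$-(quasi)norm of $U\geq0$ with respect to the measure $m^{-1}Y\,d\PP$. Then $N(1)=1$ and $N(Y)=\beta$. For $p\ge2$ and $\theta\in[0,1]$, Minkowski's inequality applied to $1=(1-\theta Y)+\theta Y$ gives $N(1-\theta Y)\ge1-\theta\beta\geq0$. Consequently,
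\begin{align*}
 1-\EE(1-Y)^p&=p\int_0^1\EE\bigl[Y(1-\theta Y)^{p-1}\bigr]\,d\theta
 =pm\int_0^1N(1-\theta Y)^{p-1}\,d\theta\\
 &\ge pm\int_0^1(1-\theta\beta)^{p-1}\,d\theta
 =\frac m\beta\bigl(1-(1-\beta)^p\bigr).
\end{align*}
The last expression equals $1-\kappa_m(\beta)\,m\beta^{p-1}=1-\kappa_m(\beta)\,\EE Y^p$, as required. For $p\le2$ we have $N(1-\theta Y)\le1-\theta\beta$ instead, and the inequality is reversed.
\end{proof}

We now prove Theorem~\ref{thm:A}. Here $0<c<1$, $pc=p-1-a$, and $p(1-c)=1+a$. For $p>1$ we claim that
\begin{equation}\label{eq:A}
 A_{p,a}^p=
 \begin{cases}
  \max_{[c,1]}\kappa_c & \text{if } p>2,\\
  1/\min_{[1-c,1]}\kappa_{1-c} & \text{if } 1<p\le2.
 \end{cases}
\end{equation}
The upper bound follows from Lemmas~\ref{lem:X} and~\ref{lem:Mink}, with $Y=X$ in the first line and $Y=1-X$ in the second. The lower bound follows from \eqref{eq:test}, \eqref{eq:edges}, and continuity. It remains to locate the extrema by Lemma~\ref{lem:kappa}. The values at the endpoints are given by \eqref{eq:ends}, where $(1-c)/c=(1+a)/(p-1-a)$.

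\begin{proof}[Case 1: $p>2$]
The ratio $h_c(x)/x$ is strictly decreasing on $[c,1]$. At $x=c$ it has the sign of $\rho-1-a$, and at $x=1$ it equals $-a$. So the maximum in \eqref{eq:A} is attained at $c$ if $a\ge\rho-1$, and at $1$ if $a\le0$. Otherwise it is attained at the only zero $\beta_0$ of $h_c$ in $(c,1)$. The equation $h_c(\beta_0)=0$ is \eqref{eq:beta0}, and $\kappa_c(\beta_0)=k_{p,a}(0,\beta_0)$.
\end{proof}

\begin{proof}[Case 2: $1<p\le2$]
The ratio $h_{1-c}(x)/x$ is increasing on $[1-c,1]$, strictly so if $p<2$. At $x=1-c$ it has the sign of $a-(p-1-\rho)$, and at $x=1$ it equals $a-(p-2)$. So the minimum in \eqref{eq:A} is attained at $1-c$ if $a\ge p-1-\rho$, and at $1$ if $a\le p-2$. Otherwise $p<2$, and it is attained at the only zero $1-\alpha_0$ of $h_{1-c}$ in $(1-c,1)$. The equation $h_{1-c}(1-\alpha_0)=0$ is \eqref{eq:alpha0}, and $1/\kappa_{1-c}(1-\alpha_0)=k_{p,a}(\alpha_0,1)$.
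\end{proof}

\begin{proof}[Case 3: $p=1$]
By Lemma~\ref{lem:X}, every nonzero positive decreasing $f$ with $\|f\|<\infty$ satisfies $\|Hf-f\|/\|f\|=\EE(1-X)/\EE X=(1-c)/c=(1+a)/(-a)$.
\end{proof}

\section{Bounds for \texorpdfstring{$H-I$}{H-I} on positive functions}\label{sec:B}

We turn to Theorem~\ref{thm:B}. By \eqref{eq:test} and \eqref{eq:edges},
\begin{equation}\label{eq:Blow}
 B_{p,a}^p\ge\lim_{\beta\to\infty}\kappa_c(\beta)=
 \begin{cases}
  1 & \text{if } p>1,\\
  1+1/c & \text{if } p=1.
 \end{cases}
\end{equation}

\begin{proof}[Case 1: $p=1$]
The triangle inequality and \eqref{eq:Hardy} give $C_{1,a}\le1+1/c$. Hence, by \eqref{eq:Blow}, $B_{1,a}=C_{1,a}=1+1/c=(1-a)/(-a)$.
\end{proof}

\begin{proof}[Case 2: $p\ge2$ and $a\le0$]
For positive $f$, Lemmas~\ref{lem:X} and~\ref{lem:elem} give $\EE v_1(X)\le p-1-pc=a\le0$. Together with \eqref{eq:Blow} this shows that $B_{p,a}=1$. This is the asserted value, since $A_{p,a}\le B_{p,a}$ when $a>-1$.
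\end{proof}

\begin{proof}[Case 3: $p\ge2$ and $a>0$]
Let $\lambda=\max\{A_{p,a}^p,1\}$, so that $\lambda\le B_{p,a}^p$. By Proposition~\ref{prop:equiv} there is $D$ with $v_\lambda(x)\le D(c-x)$ on $[0,1]$. Taking $x=1$ we get $D\le\lambda/(1-c)$. Since $p(1-c)>1$, Lemma~\ref{lem:elem} shows that for $x\ge1$,
\[
 v_\lambda(x)\le\lambda v_1(x)\le\lambda\bigl(-1-p(x-1)\bigr)\le\lambda\,\frac{c-x}{1-c}\le D(c-x).
\]
The majorization therefore holds on $[0,\infty)$, and $B_{p,a}^p\le\lambda$ by Proposition~\ref{prop:equiv}.
\end{proof}

\begin{proof}[Case 4: $1<p<2$ and $a>p-2$]
Let $\lambda=B_{p,a}^p\ge1$. By Proposition~\ref{prop:equiv} there is $D$ with $v_\lambda(x)\le D(c-x)$ on $[0,\infty)$. Taking $x=0$ we get $D\ge1/c$. Since $pc<1$, Lemma~\ref{lem:elem} shows that for $x\le0$,
\[
 v_\lambda(x)\le v_1(x)\le1-px\le\frac{c-x}{c}\le D(c-x).
\]
The majorization therefore holds on $\RR$, and $C_{p,a}^p\le\lambda$ by Proposition~\ref{prop:equiv}.
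\end{proof}

\begin{proof}[Case 5: $1<p<2$ and $a\le p-2$]
On $(0,1]$ the ratio $h_c(x)/x$ increases strictly from $h_c'(0)=(p-1)(pc-1)\ge0$, so $h_c>0$ there. On $[1,\infty)$ the function
\[
 h_c(x)=pc\bigl(1+(x-1)^{p-1}\bigr)-(p-1)x
\]
is concave and tends to $-\infty$. Hence $h_c$ has exactly one positive zero $\beta_1$, which is the solution of \eqref{eq:beta1}, and $\kappa_c$ attains its maximum $\lambda$ over $(0,\infty)$ at $\beta_1$. By \eqref{eq:beta1}, $\beta_1>pc/(p-1)>c$, so $\lambda=k_{p,a}(0,\beta_1)\le B_{p,a}^p$. On the other hand, multiplying $\kappa_c(x)\le\lambda$ by $x^p$ gives $v_\lambda(x)\le(c-x)/c$ for $x>0$, and this also holds at $x=0$. Thus $B_{p,a}^p\le\lambda$ by Proposition~\ref{prop:equiv}.
\end{proof}

\end{document}
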